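\documentclass[a4paper]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dW}{d_{\mathrm{MKW}}}
\newcommand{\Lip}{\mathrm{Lip1}}
\newcommand{\Err}{\mathcal{E}_N}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\nnorm}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\averN}[1][i]{\frac1N\sum_{#1=1}^N}

\title[Propagation of chaos via Gr\"onwall in an Orlicz norm]{Propagation of chaos for bounded interaction kernels via Gr\"onwall's inequality in an Orlicz norm}
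\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Holding's sub-Gaussian propagation of chaos estimates for first and second order particle systems with H\"older or Sobolev interaction kernels. The interaction is removed by one change of measure on the whole time interval. The cost of this change is bounded by the Cauchy--Schwarz inequality and Gr\"onwall's inequality in an exponential Orlicz norm. What remains is a counting estimate for independent samples. The proof needs only that the kernel is bounded and measurable, and it improves the exponents.
\end{abstract}
\maketitle

\section{Introduction}
Let $K:\R^d\times\R^d\to\R^d$ be a bounded Borel function, and let $N$ particles in $\R^d$ move for times $t\in[0,T]$ according to
\begin{equation}\label{eq:first}
dX^i_t=b^N_t(X^i_t)\,dt+dB^i_t,\qquad b^N_t(x)=\averN[j]K(x,X^j_t),\qquad i=1,\dots,N.
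\end{equation}
The $B^i$ are independent Brownian motions, and the initial positions are sampled independently from a law $f_0$. The associated mean-field equation is
\begin{equation}\label{eq:first-limit}
\partial_tf_t+\nabla\cdot(b^\infty_tf_t)-\tfrac12\Delta f_t=0,\qquad b^\infty_t(x)=\int K(x,y)\,f_t(dy).
\end{equation}
Propagation of chaos asserts that the empirical measure $\mu^N_t=\averN\delta_{X^i_t}$ stays close to $f_t$. Holding \cite{Holding} proved this for H\"older continuous $K$ in a strong quantitative form. The amount by which the Wasserstein distance ever exceeds its initial value has sub-Gaussian norm $O(N^{-\gamma})$, even when $f_0$ has heavy tails. The exponent $\gamma$ obtained there is below $1/(d+4)$, and tends to zero with the H\"older exponent.

\textbf{Main result:} We reprove this estimate by an elementary argument. It gives every $\gamma<1/(d+1)$, for all bounded Borel $K$ and all $f_0$ with a first moment.

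\emph{Second order systems.} The same argument applies, for any $\kappa\in\R$, to
\begin{equation}\label{eq:second}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=b^N_t(X^i_t)\,dt-\kappa V^i_t\,dt+dB^i_t.
\end{equation}
Now $f_0$ is the law of the independent pairs $(X^i_0,V^i_0)$, the measure $\mu^N_t$ is the empirical measure of the pairs $(X^i_t,V^i_t)$, and the limit equation is
\begin{equation}\label{eq:second-limit}
\begin{gathered}
\partial_tf_t+v\cdot\nabla_xf_t-\kappa\nabla_v\cdot(vf_t)+b^\infty_t\cdot\nabla_vf_t-\tfrac12\Delta_vf_t=0,\\
b^\infty_t(x)=\int K(x,y)\,f_t(dy,dv).
\end{gathered}
\end{equation}

\textbf{Main result:} We recover the second order theorem of \cite{Holding} as well. The requirement that the H\"older exponent exceed $2/3$ is not needed.

Both results rest on a comparison principle: up to a factor independent of $N$, a functional of the interacting particles has no larger a sub-Gaussian norm than the same functional of independent particles. Comparisons of this kind are known (see Section~\ref{sec:discussion}). Our contribution is a proof of a few lines, together with a direct route from it to the statements of \cite{Holding}.

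\subsection{Layout of the paper}
Section~\ref{sec:results} states the results and checks that they contain Theorems~2.1 and~2.2 of \cite{Holding}. Section~\ref{sec:discussion} describes earlier methods. Section~\ref{sec:iid} treats independent particles, and Section~\ref{sec:chaos} proves the comparison principle and the main theorems.

\subsection{Preliminaries}
Constants $C$ may change from line to line and never depend on $N$. We write $[a]_+=\max(a,0)$ and $\jb{x}=(1+|x|^2)^{1/2}$. The probability measures on $\R^n$ with finite $p$th moment form the set $\mathrm{P}_p(\R^n)$. The Wasserstein distance on $\mathrm{P}_1(\R^n)$ is
\[
\dW(\mu,\nu)=\sup_{h\in\Lip}\int h\,d(\mu-\nu),
\]
where $\Lip$ consists of the $1$-Lipschitz functions with $h(0)=0$. All our suprema over $\Lip$ may be restricted to a countable subset that is dense for locally uniform convergence, so they are measurable.

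For a random variable $F$ and a probability measure $\PP$ we use the two norms
\[
\nnorm{F}_\PP=\sup_{k\ge1}k^{-1/2}(\E_\PP|F|^k)^{1/k},\qquad
\norm{F}_{\psi_1(\PP)}=\inf\{a>0:\E_\PP e^{|F|/a}\le2\}.
\]
The first is the sub-Gaussian norm of \cite{Holding}. The usual characterisations of sub-Gaussian variables \cite[Lemma 5.5]{Vershynin} give the following, with absolute constants.
\begin{itemize}
\item[(a)] $C^{-1}\nnorm{F}^2\le\norm{|F|^2}_{\psi_1}\le C\nnorm{F}^2$.
\item[(b)] If $F$ is real and centred, then $\E e^{\lambda F}\le\exp(C\lambda^2\nnorm{F}^2)$ for all $\lambda\in\R$.
\item[(c)] If $\E e^{\lambda F}\le e^{\lambda^2a^2}$ for all $\lambda\in\R$, or if $\PP(|F|>u)\le2e^{-u^2/a^2}$ for all $u>0$, then $\nnorm{F}\le Ca$.
\end{itemize}
Bounding a maximum by a sum in $\mathrm{L}^{k+\log N}$ also gives
\begin{equation}\label{eq:max}
\nnorm{\max_{1\le j\le N}|F_j|}\le e\sqrt{1+\log N}\,\max_{1\le j\le N}\nnorm{F_j}.
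\end{equation}

The two particle systems can be written together as
\begin{equation}\label{eq:unified}
dZ^i_t=AZ^i_t\,dt+\sigma\big(b^N_t(X^i_t)\,dt+dB^i_t\big),\qquad Z^i_t\in\R^n.
\end{equation}
For \eqref{eq:first} take $n=d$, $Z=X$, $A=0$ and $\sigma=\mathrm{Id}$. For \eqref{eq:second} take $n=2d$, $Z=(X,V)$, $A(x,v)=(v,-\kappa v)$ and $\sigma w=(0,w)$. We fix any weak solution of \eqref{eq:unified}, on a filtered space $(\Omega,(\mathcal F_t)_{t\le T},\PP)$.

A solution of the limit equation means a distributional solution that is a weakly continuous curve of probability measures with bounded first moments. As in \cite{Holding}, we identify $f_t$ with the law at time $t$ of the solution of
\begin{equation}\label{eq:limit-sde}
dZ_t=AZ_t\,dt+\sigma\big(b^\infty_t(X_t)\,dt+dB_t\big),\qquad Z_0\sim f_0.
\end{equation}
This is justified by the superposition principle \cite[Theorem 2.5]{Trevisan}: a weakly continuous probability solution of a linear Fokker--Planck equation, with coefficients integrable against $f_t\,dt$, is the family of marginals of a weak solution of the corresponding SDE. Equation \eqref{eq:limit-sde} has uniqueness in law, and so does a system of $N$ uncoupled copies of it, because Girsanov's theorem removes the bounded drift $b^\infty$ and leaves a linear equation.

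\section{Main results}\label{sec:results}
\subsection{Propagation of chaos}
We assume that $K$ is bounded and Borel, that $f_0\in\mathrm{P}_p(\R^n)$ for some $p\ge1$, and that
\begin{equation}\label{eq:gamma}
0<\gamma<\min\Big(\frac12,\frac p{p+n}\Big).
\end{equation}

\subsubsection{First order systems.}
\begin{theorem}[First order systems]\label{thm:first}
For \eqref{eq:first} and \eqref{eq:first-limit}, with $n=d$,
\[
\nnorm{\sup_{t\in[0,T]}\dW(\mu^N_t,f_t)-\dW(\mu^N_0,f_0)}_\PP\le C\big(N^{-\gamma}+N^{-1/d}\big).
\]
In particular, taking $p=1$, the left side is at most $CN^{-\gamma}$ for every $\gamma<1/(d+1)$.
\end{theorem}

In the two corollaries we follow the conventions of \cite{Holding}. H\"older norms include the supremum norm, $f_0\in\mathrm{L}^{r,q}$ means $\jb{\cdot}^rf_0\in\mathrm{L}^q$, and $1/q+1/q'=1/2$.

\begin{corollary}[{\cite[Theorem 2.1]{Holding}}]\label{cor:first}
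Suppose that one of the following holds.
\begin{enumerate}
\item \textbf{H\"older interactions:} $K\in\mathrm{C}^{0,s}$ and $f_0\in\mathrm{P}_p\cap\mathrm{L}^{r,2}$, where $s\in(0,1]$, $2\ne p>1$ and $r>1+d/2$.
\item \textbf{Sobolev interactions:} $K(x,y)=W(x-y)$ with $W\in\mathrm{W}^{s,q}$, and $f_0\in\mathrm{P}_p\cap\mathrm{L}^{r,q'}$, where $q\in(2,\infty]$, $(d+2)/q<s\le1$, $2\ne p>d/q$ and $r>d/q+d/2+1$.
\end{enumerate}
Then the norm in Theorem~\ref{thm:first} is at most $CN^{-\gamma}$ for every
\[
\gamma<\Big(2+\max\big(\tfrac{d+2}{s^2},\tfrac d{p-1}\big)\Big)^{-1}.
\]
\end{corollary}
\begin{proof}
The kernel is bounded, by Sobolev embedding in case (2). The first moment of $f_0$ is finite. In case (2) this follows from H\"older's inequality, since $r-1>d(1-1/q')$. Finally, the stated exponents satisfy $\gamma<1/(d+4)<1/(d+1)$.
\end{proof}

\subsubsection{Second order systems.}
\begin{theorem}[Second order systems]\label{thm:second}
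Suppose also that $f_0$ has a Lebesgue density. For \eqref{eq:second} and \eqref{eq:second-limit}, with $n=2d$, there are constants $c,C$ independent of $N$ such that
\[
\nnorm{\Big[\sup_{t\in[0,T]}\dW(\mu^N_t,f_t)-c\,\dW(\mu^N_0,f_0)\Big]_+}_\PP\le CN^{-\gamma}.
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 2.2]{Holding}}]\label{cor:second}
The estimate of Theorem~\ref{thm:second} holds in each of the following cases.
\begin{enumerate}
\item \textbf{H\"older interactions:} $K\in\mathrm{C}^{0,s}$ and $f_0\in\mathrm{P}_p\cap\mathrm{L}^{r,2}$, where $s\in(2/3,1]$, $2\ne p>1$ and $r>d+1$. Here $1/\gamma=2+\max(\frac{d+1}{s^2},\frac d{p-1})$.
\item \textbf{Sobolev interactions:} $K(x,y)=W(x-y)$ with $W\in\mathrm{W}^{s,q}$, and $f_0\in\mathrm{P}_p\cap\mathrm{L}^{r,q'}$, where $q>\max(2,\frac{d+1}s)$, $\frac23+\frac dq<s\le\frac32$, $p>\max(2,\frac dq)$ and $r>\frac dq+d+1$. Here $1/\gamma=2+\frac{d+1}{s^2}$ if $s\le1$, and $1/\gamma=2+\max(\frac{d+1}s,d)$ otherwise.
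\end{enumerate}
\end{corollary}
\begin{proof}
Again $K$ is bounded, and $f_0$ has a density. In every case
\[
1/\gamma\ge2+\max\big(d,\tfrac d{p-1}\big)\ge2+\tfrac{2d}p,
\]
which implies \eqref{eq:gamma} with $n=2d$.
\end{proof}

\begin{remark}
When $f_0$ has a density on $\R^{2d}$, the initial distance is always at least a constant times $N^{-1/(2d)}$; see \eqref{eq:lower}. We use this to absorb a sampling error of the same order, so our $c$ depends on $f_0$. The statement in \cite{Holding} allows this. The same lower bound shows that the uncompensated distance cannot be $O(N^{-\gamma})$ when $\gamma>1/(2d)$. Thus the last assertion of the corollary following Theorem~2.2 in \cite{Holding} needs a restriction in high dimension, although the theorem itself does not.
\end{remark}

\subsection{Comparison with independent particles}
\begin{theorem}[Comparison principle]\label{thm:comparison}
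There is a probability measure $\QQ$, equivalent to $\PP$, under which the paths $Z^1,\dots,Z^N$ are independent solutions of \eqref{eq:limit-sde}, and such that every $\mathcal F_T$-measurable $F$ satisfies
\[
\norm{F}_{\psi_1(\PP)}\le4e^{aT}\norm{F}_{\psi_1(\QQ)},\qquad a=C_d\norm{K}_\infty^2 .
\]
Here $C_d$ depends only on $d$. Consequently, by \textup{(a)}, $\nnorm{F}_\PP\le Ce^{aT/2}\nnorm{F}_\QQ$.
\end{theorem}

\section{Prior work and discussion}\label{sec:discussion}
\subsection{Lipschitz and H\"older interactions}
For Lipschitz kernels one couples the particles with independent ones driven by the same noise \cite{Sznitman}. Bolley, Guillin and Villani \cite{BGV} obtained concentration in Wasserstein distance in this way. Holding \cite{Holding} reached H\"older kernels through a law of large numbers that is uniform over a class of drifts. That proof combines differentiable stochastic flows, metric entropy bounds for anisotropic function spaces, Talagrand's inequality and weighted energy estimates.

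\subsection{Bounded interactions}
Jabin and Wang \cite{JW16,JW18} bound the relative entropy of the particle system with respect to the product law by a Gr\"onwall argument. Hao, Zhang and Zhao \cite{HZZ} give a recent path space version for singular kinetic systems. Such a bound transfers expectations from independent particles, but does not by itself transfer Gaussian tails. Two ways of transferring tails are known to us.

\subsubsection{Iteration over short intervals}
Lacker \cite{Lacker} uses Girsanov's theorem to compare with independent particles. He cuts $[0,T]$ into short intervals and runs a backward induction on conditional probabilities, with two applications of H\"older's inequality at each stage, to obtain a large deviation upper bound. Jabir \cite{Jabir} proves short time moment bounds for the density and deduces rates in total variation, including for kinetic systems. Della Maestra and Hoffmann \cite{DMH} develop Lacker's scheme into a non-asymptotic Bernstein inequality for Lipschitz coefficients. These are the closest precedents for Theorem~\ref{thm:comparison}, and a comparison of the same type can be extracted from their method.

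\subsubsection{Controlled entropy estimates}
Jackson and Zitridis \cite{JZ} bound the probability of a rare event by the value of a stochastic control problem, and then prove an entropy estimate for the controlled Liouville equation. This gives Wasserstein concentration at a fixed time on the torus, and it reaches singular kernels that we do not treat.

\subsection{The present method}
Let $D_t$ be the squared error in the drift, summed over the particles. For independent particles $D_t$ has an exponential moment uniformly in $N$, a fact that in some form underlies all the change of measure arguments above. We observe that passing from $\QQ$ to $\PP$ multiplies the $\psi_1$ norm of an $\mathcal F_t$-measurable variable by at most $4+\|\int_0^tD_s\,ds\|_{\psi_1(\PP)}$. Applied to $D_t$ itself, this is a linear Gr\"onwall inequality. One may view it as the argument of Jabin and Wang with an Orlicz norm in place of the expectation. It needs no induction over time intervals, no moment bounds for the density and no control problem.

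The tools of Section~\ref{sec:iid} are classical, and we prove what we use. Lemma~\ref{lem:differences} is a case of Kontorovich's extension of McDiarmid's inequality \cite{Kontorovich}. Counting points in cubes at several scales goes back to Dudley \cite{Dudley}; see also Fournier and Guillin \cite{FG}. Time grids are used similarly in \cite{BGV}. The idea of subtracting the free motion to cope with heavy tails is Holding's.

\subsection{Discussion}
The law of large numbers over classes of drifts in \cite{Holding} is of independent interest. Our argument bypasses it and does not reprove it. Like the original proof, ours depends on the presence of noise.

\section{Empirical process of independent particles}\label{sec:iid}
In this section $U$ is a continuous process in $\R^n$ and $U^1,\dots,U^N$ are independent copies of it. Let $\nu_t$ be the law of $U_t$ and let $\nu^N_t=\averN\delta_{U^i_t}$. If $\xi$ is a function of $U$, we write $\xi^i$ for the same function of $U^i$, and put
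\[
\Err[\xi]=\averN\xi^i-\E\xi .
\]
We fix $p\ge1$ and $\gamma$ as in \eqref{eq:gamma}.

\begin{proposition}\label{prop:iid}
Suppose that $\E|U_0|^p\le L$ and that
\begin{equation}\label{eq:increments}
\nnorm{\sup_{u\in[s,t]}|U_u-U_s|}\le L\sqrt{t-s},\qquad 0\le s\le t\le T.
\end{equation}
Then there are constants $C_1,C$, depending only on $L,T,n,p,\gamma$, such that
\[
R:=\Big[\sup_{t\in[0,T]}\dW(\nu^N_t,\nu_t)-\dW(\nu^N_0,\nu_0)-C_1N^{-1/n}\Big]_+
\]
satisfies $\nnorm{R}\le CN^{-\gamma}$.
\end{proposition}

\subsection{Two lemmas}
\begin{lemma}[Concentration]\label{lem:differences}
Let $(\xi_h)$ be a countable family of real functions of $U$, all bounded in absolute value by a sub-Gaussian function $Y$ of $U$. Then $S=\sup_h\Err[\xi_h]$ satisfies $\nnorm{S-\E S}\le C\nnorm{Y}N^{-1/2}$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $S_i=\E[S\mid U^1,\dots,U^i]$. Resampling $U^i$ changes $S$ by at most $1/N$ times the sum of the old and new values of $Y^i$. Hence $|S_i-S_{i-1}|\le(Y^i+\E Y)/N$. Given $U^1,\dots,U^{i-1}$, the increment $S_i-S_{i-1}$ is therefore centred with sub-Gaussian norm at most $2\nnorm{Y}/N$. Applying (b) conditionally for $i=N,\dots,1$ gives $\E e^{\lambda(S-\E S)}\le\exp(C\lambda^2\nnorm{Y}^2/N)$, and (c) finishes the proof.
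\end{proof}

\begin{lemma}[Counting at one scale]\label{lem:scale}
Let $\varepsilon\in(0,1]$. Let $\xi\in\varepsilon\Z^n$ and $\eta\in\Z^n$ be functions of $U$ with $\E|\xi|^p+\nnorm{\eta}\le L'$. Then
\[
\E\sup_{h\in\Lip}\big|\Err[h(\xi+\varepsilon\eta)-h(\xi)]\big|\le C\varepsilon^{1-n\gamma}N^{-\gamma},
\]
where $C$ depends only on $L',n,p,\gamma$.
\end{lemma}
\begin{proof}
Let $m(x,y)$ be the probability that $(\xi,\eta)=(x,y)$, and let $m^N(x,y)$ be its empirical frequency. Since $\gamma<1/2$,
\[
\E|m^N-m|\le\min\big(2m,\sqrt{m/N}\big)\le2m^{1-\gamma}N^{-\gamma}.
\]
As $|h(x+\varepsilon y)-h(x)|\le\varepsilon|y|$, the quantity to be estimated is at most
\[
2\varepsilon N^{-\gamma}\sum_{x\in\varepsilon\Z^n,\ y\in\Z^n}|y|\,m(x,y)^{1-\gamma}.
\]
By \eqref{eq:gamma} we can choose $\ell<p$ with $\beta:=\ell(1-\gamma)/\gamma>n$. Using $|y|\le\jb{y}^{2(1-\gamma)}$ and H\"older's inequality, we get
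\[
\sum_{x,y}|y|\,m(x,y)^{1-\gamma}\le\Big(\E\jb{\xi}^\ell\jb{\eta}^{\ell+2}\Big)^{1-\gamma}\Big(\sum_{x,y}\jb{x}^{-\beta}\jb{y}^{-\beta}\Big)^\gamma .
\]
The expectation is bounded, because $\ell<p$ and $\eta$ has moments of all orders. The last sum is at most $C\varepsilon^{-n}$, because $\beta>n$.
\end{proof}

\subsection{The supremum over time and test functions}
\begin{proof}[Proof of Proposition~\ref{prop:iid}]
The range \eqref{eq:gamma} is open, so after increasing $\gamma$ slightly we may assume $n\gamma\ne1$. Put
\[
G_t=\sup_{h\in\Lip}\Err[h(U_t)-h(U_0)],\qquad\text{so that}\qquad\dW(\nu^N_t,\nu_t)\le\dW(\nu^N_0,\nu_0)+G_t .
\]

\textbf{Step 1. The mean at a fixed time.}
Let $[z]_k=2^{-k}\lfloor2^kz\rfloor$, rounding each coordinate, and choose $J$ with $2^J\le N^{1/n}<2^{J+1}$. Telescope $h(U_t)-h(U_0)$ along the chain
\[
U_0,\ [U_0]_J,\ \dots,\ [U_0]_1,\ [U_0]_0,\ [U_t]_0,\ [U_t]_1,\ \dots,\ [U_t]_J,\ U_t .
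\]
The first and last links have length at most $\sqrt n\,2^{-J}$. Lemma~\ref{lem:scale} applies to all the others, with $L'$ independent of $k$ and $t$, since $\sup_t\E|U_t|^p\le C$. For the middle link take $\varepsilon=1$ and $\eta=[U_t]_0-[U_0]_0$, which satisfies $|\eta|\le|U_t-U_0|+\sqrt n$. For a link between levels $k-1$ and $k$ take $\varepsilon=2^{-k}$, so that $\eta\in\{0,1\}^n$. Summing,
\begin{equation}\label{eq:mean}
\E G_t\le C2^{-J}+CN^{-\gamma}\sum_{k=0}^J2^{k(n\gamma-1)}\le C_1\big(N^{-1/n}+N^{-\gamma}\big),
\end{equation}
since the geometric sum is comparable to its first or its last term.

\textbf{Step 2. Fluctuations, uniformly in time.}
For $0\le j<N$ let $t_j=jT/N$ and $\omega_j=\sup_{t\in[t_j,t_{j+1}]}|U_t-U_{t_j}|$. For $t\in[t_j,t_{j+1}]$ we have
\[
G_t\le\E G_{t_j}+R_j,\qquad R_j:=|G_{t_j}-\E G_{t_j}|+\averN\omega^i_j+\E\omega_j .
\]
Each of the three terms of $R_j$ has sub-Gaussian norm at most $CN^{-1/2}$. For the first, use Lemma~\ref{lem:differences} with $Y=|U_{t_j}-U_0|$. For the other two, use \eqref{eq:increments} and the triangle inequality. By \eqref{eq:mean} we have $R\le C_1N^{-\gamma}+\max_jR_j$, so \eqref{eq:max} gives
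\[
\nnorm{R}\le C_1N^{-\gamma}+C\sqrt{(1+\log N)/N}\le CN^{-\gamma}.\qedhere
\]
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}
\subsection{The comparison principle}
\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
There are four steps.

\textbf{Step 1. Change of measure.}
Define
\begin{gather*}
\Delta^i_t=b^N_t(X^i_t)-b^\infty_t(X^i_t),\qquad D_t=\sum_{i=1}^N|\Delta^i_t|^2,\\
M_t=\sum_{i=1}^N\int_0^t\Delta^i_s\cdot dB^i_s,\qquad I_t=\langle M\rangle_t=\int_0^tD_s\,ds .
\end{gather*}
Since $D_t\le4N\norm{K}_\infty^2$, both $e^{M_t-I_t/2}$ and $e^{-M_t-I_t/2}$ are $\PP$-martingales of mean one. Let $d\QQ=e^{-M_T-I_T/2}\,d\PP$. Then $\QQ=\PP$ on $\mathcal F_0$, and by Girsanov's theorem the processes $\bar B^i_t=B^i_t+\int_0^t\Delta^i_s\,ds$ are independent Brownian motions under $\QQ$. Each $Z^i$ solves \eqref{eq:limit-sde} driven by $\bar B^i$. By uniqueness in law, the paths $Z^i$ are i.i.d.\ under $\QQ$, with marginals $f_t$.

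\textbf{Step 2. The drift error under $\QQ$.}
We have
\[
\Delta^i_t=\averN[j]\big(K(X^i_t,X^j_t)-b^\infty_t(X^i_t)\big),
\]
and every summand is bounded by $2\norm{K}_\infty$. Under $\QQ$, conditionally on $X^i_t$, the summands with $j\ne i$ are i.i.d.\ and centred. Hoeffding's inequality, which is Lemma~\ref{lem:differences} for a single bounded function, applies to each coordinate of their sum. Adding the term $j=i$ and integrating over $X^i_t$ gives $\nnorm{\Delta^i_t}_\QQ\le C\norm{K}_\infty N^{-1/2}$, with $C$ depending only on $d$. By (a) and the triangle inequality,
\begin{equation}\label{eq:D}
\norm{D_t}_{\psi_1(\QQ)}\le C\sum_{i=1}^N\nnorm{\Delta^i_t}_\QQ^2\le C_d\norm{K}_\infty^2=a .
\end{equation}

\textbf{Step 3. The cost of returning to $\PP$.}
Let $F\ge0$ be $\mathcal F_t$-measurable with $\E_\QQ e^F\le2$. Write
\[
F-I_t=\big(F-M_t-\tfrac12I_t\big)+\big(M_t-\tfrac12I_t\big).
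\]
The exponentials of the two brackets have $\PP$-expectations $\E_\QQ e^F$ and $1$. So the Cauchy--Schwarz inequality gives $\E_\PP e^{(F-I_t)/2}\le\sqrt2$. It follows that
\[
\E_\PP e^{[F-I_t]_+/4}\le\big(\E_\PP e^{[F-I_t]_+/2}\big)^{1/2}\le(1+\sqrt2)^{1/2}\le2,
\]
that is, $\norm{[F-I_t]_+}_{\psi_1(\PP)}\le4$. Now $F\le[F-I_t]_++I_t$. By homogeneity, every $\mathcal F_t$-measurable $F$ therefore satisfies
\begin{equation}\label{eq:cost}
\norm{F}_{\psi_1(\PP)}\le g(t)\norm{F}_{\psi_1(\QQ)},\qquad g(t):=4+\norm{I_t}_{\psi_1(\PP)}.
\end{equation}

\textbf{Step 4. Gr\"onwall estimate.}
Taking $F=D_s$ in \eqref{eq:cost} at time $s$, and using \eqref{eq:D}, gives $\norm{D_s}_{\psi_1(\PP)}\le ag(s)$. The triangle inequality for the integral defining $I_t$ then yields
\[
g(t)\le4+a\int_0^tg(s)\,ds .
\]
The function $g$ is non-decreasing, and it is finite because $I_T$ is bounded. Hence $g(T)\le4e^{aT}$, and \eqref{eq:cost} at time $T$ is the theorem.
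\end{proof}

\subsection{The first and second order cases}
\begin{proof}[Proof of Theorems~\ref{thm:first} and~\ref{thm:second}]
Remove the free motion by setting
\[
U^i_t=e^{-tA}Z^i_t=Z^i_0+\int_0^te^{-uA}\sigma\big(b^\infty_u(X^i_u)\,du+d\bar B^i_u\big).
\]
Under $\QQ$ these processes are i.i.d., with initial law $f_0$. Over an interval $[s,t]$ the drift contributes at most $C(t-s)$. Each coordinate of the stochastic integral is a continuous martingale whose quadratic variation over $[s,t]$ is at most $C(t-s)$. The exponential martingale inequality and (c) therefore give \eqref{eq:increments} under $\QQ$.

Let $R$ be the random variable of Proposition~\ref{prop:iid}, with $\nu_t$ the law of $U^1_t$ under $\QQ$. That proposition and Theorem~\ref{thm:comparison} give
\begin{equation}\label{eq:R}
\nnorm{R}_\PP\le C\nnorm{R}_\QQ\le CN^{-\gamma}.
\end{equation}
The linear map $e^{tA}$ sends $\nu^N_t$ to $\mu^N_t$ and $\nu_t$ to $f_t$. With $c_0=\sup_{t\le T}\|e^{tA}\|$ we thus have the pathwise bound
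\begin{equation}\label{eq:pathwise}
\sup_{t\in[0,T]}\dW(\mu^N_t,f_t)\le c_0\big(\dW(\mu^N_0,f_0)+C_1N^{-1/n}+R\big).
\end{equation}

\textbf{First order systems.}
Here $c_0=1$ and $n=d$. The expression inside the norm in Theorem~\ref{thm:first} is non-negative, as one sees by taking $t=0$. By \eqref{eq:pathwise} it is at most $C_1N^{-1/d}+R$, and \eqref{eq:R} completes the proof.

\textbf{Second order systems.}
Since $f_0$ has a density, there is $\rho>0$ such that any Borel set whose volume is at most that of a ball of radius $\rho$ has $f_0$-measure at most $1/2$. The union of the $N$ balls of radius $\rho N^{-1/n}$ centred at the points $Z^i_0$ is such a set. Testing with the $1$-Lipschitz function $z\mapsto-\min_i|z-Z^i_0|$ gives, for every initial configuration,
\begin{equation}\label{eq:lower}
\dW(\mu^N_0,f_0)\ge\tfrac12\rho N^{-1/n}.
\end{equation}
Take $c=c_0(1+2C_1/\rho)$. By \eqref{eq:pathwise} and \eqref{eq:lower}, the positive part in Theorem~\ref{thm:second} is at most $c_0R$, and \eqref{eq:R} completes the proof.
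\end{proof}

\end{document}
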